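# Non-spherical voids in a Newton–Friedmann universe: global solutions and a sharp stability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Triay and Fliche described a spherical void, bounded by a thin shell that sweeps up Friedmann dust, as a global solution of the Euler–Poisson equations. We remove the symmetry and solve the nonlinear stability problem of this model. For $\Lambda>0$ and either sign of the curvature, we construct solutions in which the shape, mass distribution and velocity of the shell have no symmetry and the outer dust responds self-consistently. They exist for all future times and freeze in the comoving frame. Stability is decided by the number $\sigma_*=\int(2\pi G\rho/3)^{1/2}dt$. The void is stable under small perturbations whose multipoles decay like $e^{-\sigma\sqrt\ell}$ if $\sigma>\sigma_*$, and it is unstable if $\sigma\le\sigma_*$. In a flat universe $\sigma_*=\frac13\operatorname{artanh}\sqrt{\Omega_i}$, where $\Omega_i$ is the density parameter at the initial date. The cosmological constant lowers the threshold, and spatial closure raises it.

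## 1. Introduction

In the void model of Triay and Fliche [1, 2], an empty ball is separated from uniform dust by a shell of zero thickness. Spherical symmetry reduces the dynamics to a Riccati equation. Its numerical integration shows a burst of expansion followed by a return to the Hubble flow. These authors also propose a stability criterion: in spatially closed models, test particles are driven from the interior towards the shell.

That criterion does not involve perturbations of the shell, and self-gravitating shells tend to fragment [5, 6]. Without pressure, the growth rate is unbounded at small angular scales. It is therefore not clear that the spherical void has any non-spherical neighbours that last for all time.

We show that it does when $\Lambda>0$, and we find exactly how much angular regularity is needed for stability. We treat the full nonlinear three-dimensional problem, including accretion, self-gravity and the motion of the outer dust. Section 2 gives the equations. Section 3 derives matching upper and lower bounds on the growth of perturbations, which are collected as a theorem in Section 3.2.6. Earlier work is discussed in Section 3.3, and the Appendix establishes the properties of the norms.

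## 2. Euler–Poisson equations system

We use the reference coordinates $x=\vec r/a$ and the parameters of [1]. The expansion factor satisfies
$$a^4H^2/H_\circ^2=P(a)=\lambda_\circ a^4-k_\circ a^2+\Omega_\circ a,\qquad \Omega_\circ>0 .$$
We follow the motion from $a=a_i>0$ to $a=a_f$, and assume $P>0$ on this range, finite endpoints included. The main case is $a_f=\infty$ with $\Lambda>0$. If $a_f$ is finite, $\Lambda$ is arbitrary. Put
$$d\tau=H_\circ\frac{dt}{a^2}=\frac{da}{a\sqrt{P}},\qquad \beta=\tfrac12\sqrt{\Omega_\circ a},$$
with $\tau=0$ at $a_i$. A prime denotes $\partial_\tau$.

The range of $\tau$ is a bounded interval $[0,T)$. When $a_f=\infty$, the difference $T-\tau$ is comparable to $a^{-2}$. In all cases
$$\beta\text{ is positive and increasing},\qquad \beta\le C(T-\tau)^{-1/4},\qquad \int_0^T\beta^2d\tau<\infty .\tag{1}$$
In terms of the background density $\rho=\rho_\circ a^{-3}$, define
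$$\sigma_*=\int_0^T\beta\,d\tau=\int\sqrt{\frac{2\pi G\rho}{3}}\;dt .\tag{2}$$

Let $\varrho$ be the comoving density in units of $\rho_\circ$, and let $u=dx/d\tau$. Outside the void the equations are
$$\varrho'+\operatorname{div}(\varrho u)=0,\qquad u'+u\cdot\nabla u=-6\beta^2\nabla\phi,\qquad \Delta\phi=\varrho-1.\tag{3}$$
Inside, $\Delta\phi=-1$. At infinity, $\phi\to0$.

The shell is a surface $X(\tau,\omega)$, $\omega\in S^2$, with mass element $m\,d\omega$ and outward vector area element $\mathcal N d\omega$. Write $[\cdot]$ for the outer value minus the inner value, and $\{\cdot\}$ for their mean. As in [1], the shell has no tension, absorbs the dust that it overtakes, and feels the mean field. The balances of mass and momentum (compare [12]) and the Poisson equation give
$$\begin{gathered}m'=\varrho\,(X'-u)\cdot\mathcal N,\qquad (mX')'=m'u-6\beta^2m\{\nabla\phi\},\\ [\phi]=0,\qquad[\nabla\phi]\cdot\mathcal N=m .\end{gathered}\tag{4}$$

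### 2.1 The spherical model

The solution of [1] has $X=R(\tau)\omega$ and $m=R^3/3$. Outside, $\varrho=1$, $u=0$ and $\phi=0$. Inside, $\phi=(R^2-|x|^2)/6$. For $\alpha=R'/R$, equations (4) reduce to
$$\alpha'+4\alpha^2=\beta^2 ,\tag{5}$$
which is the Riccati equation of [1] for the variable $4\alpha$.

We normalize $R(0)=1$ and assume $\alpha(0)>0$. A void that starts with the Hubble flow satisfies this assumption at every later date. Since $\alpha'\le\beta^2$ and $(1/\alpha)'\le4$,
$$0<\alpha_m\le\alpha\le C,\qquad 1\le R\le C\qquad\text{on }[0,T).\tag{6}$$
Throughout, $c$ and $C$ denote positive constants that depend only on this background.

## 3. Non-spherical voids in a Newton–Friedmann universe

### 3.1 Dynamical model

Write
$$X=R(\omega+\xi),\qquad m=\tfrac13R^3(1+\mu),\qquad \mathcal N=R^2N .$$
The vector $N$ is a polynomial in $\omega$ and the tangential gradient $\nabla_S\xi$.

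Every scalar or tensor field on $S^2$ splits under rotations into components of total angular momentum $\ell$. We call $\ell$ the *degree*, and set
$$n=\ell+\tfrac12,\qquad L=\ell(\ell+1)=n^2-\tfrac14 .$$

To fix the boundary, let $y=r\omega$ and $z=|\log r|$, and put
$$x=R\,\Phi(y),\qquad \Phi=y+r\tilde\xi,\qquad \tilde\xi=\sum_\ell e^{-nz}\xi_\ell .$$
The shell is then $r=1$. Define
$$\mathbf F=\partial\Phi/\partial y,\qquad \mathbf A=(\det\mathbf F)\,\mathbf F^{-1}\mathbf F^{-t},\qquad D_k=r\nabla_y-k\omega .$$
Thus $\nabla_y(r^{-k}f)=r^{-k-1}D_kf$. Also $r\nabla_y=\pm\omega\partial_z+\nabla_S$, with the upper sign outside.

Introduce unknowns $d,v$ on $r>1$, and $f$ on both sides, by
$$\varrho=1+r^{-5/2}d,\qquad u=R\,r^{-3/2}v,\qquad \phi=R^2\Big(r^{-1/2}f+\tfrac16(1-|\Phi|^2)\mathbf 1_{r<1}\Big).$$
The Poisson equation and its jump conditions become
$$\begin{gathered}D_{3/2}\cdot(\mathbf AD_{1/2}f)=(\det\mathbf F)\,d\,\mathbf 1_{r>1},\\ [f]=\tfrac16(1-|\omega+\xi|^2),\qquad [\omega\cdot\mathbf AD_{1/2}f]=\tfrac13\big(1+\mu-(\omega+\xi)\cdot N\big).\end{gathered}\tag{7}$$

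A dust particle moves according to $y'=r(b-\alpha\omega)$, where
$$b=\alpha(\mathbf 1-\mathbf F^{-1})\omega+\mathbf F^{-1}\big(r^{-5/2}v-\alpha\tilde\xi-\tilde\xi'\big).$$
With $\mathcal T=\partial_\tau+\frac52\alpha-\alpha\partial_z$, the Euler equations become
$$\begin{aligned}\mathcal Tv+(b\cdot D_{3/2})v&=-6\beta^2\,\mathbf F^{-t}D_{1/2}f,\\ \mathcal Td+b\cdot D_{5/2}d&=-(1+r^{-5/2}d)\,(\mathbf F^{-t}D_{3/2})\cdot v .\end{aligned}\tag{8}$$

On the shell, $X'-u=Rw$ with $w=\alpha(\omega+\xi)+\xi'-v$. Moreover $m'/m=3\alpha+\mu'/(1+\mu)$, and (5) gives
$$X''/R=\xi''+2\alpha\xi'+(\beta^2-3\alpha^2)(\omega+\xi).$$
Hence the first two equations of (4) become
$$\begin{aligned}\mu'&=3(1+d)\,w\cdot N-3\alpha(1+\mu),\\ \xi''+5\alpha\xi'&=3\alpha v-\frac{\mu'}{1+\mu}\,w-6\beta^2\{\mathbf F^{-t}D_{1/2}f\}.\end{aligned}\tag{9}$$
In the second line, $\mu'$ always stands for the right side of the first.

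System (7)–(9) is exact. Its state is $U=(\xi,\xi',\mu,v,d)$, and $U=0$ is the spherical void.

### 3.2 Stability analysis

#### 3.2.1 Size of a perturbation

In estimates, $|\cdot|$ denotes the $L^2(S^2)$ norm. For a field on the sphere, set
$$\|f\|_s=\sum_\ell n^se^{\sigma\sqrt n}\,|f_\ell| .$$
This is a Gevrey norm of index 2. We call $\sigma$ its *radius* and $s$ its *level*.

On either side of the shell we use superpositions of powers of $r$:
$$f_\ell(z)=\int_{\Sigma_\ell}e^{-pz}\,d\nu_\ell(p),\qquad \Sigma_\ell=\{p\in\mathbb C:\ \operatorname{Re}p\ge n/2,\ |\operatorname{Im}p|\le\operatorname{Re}p\}.$$
Here $\nu_\ell$ is a measure with values in the fields of degree $\ell$. We set
$$\|f\|_s=\sum_\ell\inf_{\nu_\ell}\int\kappa^se^{\sigma\sqrt\kappa}\,d|\nu_\ell|,\qquad \kappa=\max(n,|p|/2),$$
where the infimum is over all such representations. Note that $\operatorname{Re}p\ge\kappa/2$ on $\Sigma_\ell$.

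The Appendix proves the following properties, uniformly for $0\le\sigma\le3\sigma_*$.

- **(P1)** The trace at $z=0$ and the extension $\xi\mapsto\tilde\xi$ are bounded at each level. The operators $\partial_z$ and $\nabla_S$ map level $s+1$ boundedly to level $s$. Level 1 controls the supremum norm.
- **(P2)** For $s=1,2$, one has $\|fg\|_s\le C\|f\|_s\|g\|_s$. Multiplication by $\omega$ or by $e^{-5z/2}$ is bounded at these levels.
- **(P3)** For $s=0,1$, the problem
$$D_{3/2}\cdot D_{1/2}f=j_2,\qquad [f]=j_0,\qquad [\omega\cdot D_{1/2}f]=j_1$$
has a unique solution at level $s+2$, and
$$\|f\|_{s+2}\le C(\|j_2\|_s+\|j_1\|_{s+1}+\|j_0\|_{s+2}).$$
- **(P4)** These properties persist, uniformly in $\vartheta\in[0,1]$, when the weight is multiplied by $1+\vartheta\sqrt\kappa$ (with $\kappa=n$ on the sphere).

Suppose that $\|\xi\|_2$ is small. Then $\mathbf F^{-1}-\mathbf 1$ and $\mathbf A-\mathbf 1$ are small convergent power series at level 1. Move the terms containing $\mathbf A-\mathbf 1$ to the right of (7), and use (P3) to solve by a Neumann series. This shows that
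$$(\xi,\mu,d)\mapsto f\ \text{ is analytic and bounded near }0,\text{ from levels }(2,1,1)\text{ to level }2.\tag{10}$$
The map vanishes at $0$.

The same holds with the weights of (P4), on a ball and with a bound that do not depend on $\vartheta$. In that case $d$ may keep its unmodified norm. Indeed, the source $(\det\mathbf F)d$ is needed only at level 0, and $1+\vartheta\sqrt\kappa\le C\kappa$.

Now fix $0<\eta\le1$. At time $\tau$, all norms are taken with the radius
$$\sigma(\tau)=(1+2\eta)\sigma_*-(1+\eta)\int_0^\tau\beta ,\tag{11}$$
which decreases to $\sigma(T)=\eta\sigma_*>0$. Define
$$\begin{gathered}E=\|\xi\|_2+\beta^{-1}\|\xi'\|_{3/2}+\|\xi'\|_1+\|\mu\|_1+\|v\|_1+\|d\|_1,\\ M=\|\xi\|_{5/2}+\|\mu\|_{3/2},\\ |||U|||=\sup_{[0,T)}E+\int_0^T\big(\eta\beta M+\|v\|_2+\|d\|_2\big)d\tau .\end{gathered}$$
No constant below depends on $\eta$ or $\ell$.

#### 3.2.2 Linear kinematics

Split $\xi=h\omega+\xi_T$, with $\xi_T$ tangent to the sphere. To first order,
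$$(\omega+\xi)\cdot N=1+3h+\operatorname{div}_S\xi_T .$$
The excess mass of the shell is therefore measured by
$$q=\mu-3h-\operatorname{div}_S\xi_T .$$

The linearized potential is $f^0+f^d$. The part $f^d$ solves (P3) with $j_2=d\,\mathbf 1_{r>1}$ and no jumps. The part $f^0$ solves (P3) with $j_2=0$, $j_0=-h/3$ and $j_1=q/3$. In degree $\ell$,
$$\begin{gathered}f^0_{\rm out}=-\frac{q+\ell h}{6n}e^{-nz},\qquad f^0_{\rm in}=\frac{(\ell+1)h-q}{6n}e^{-nz},\\ \{D_{1/2}f^0\}=\frac{\nabla_S(h-2q)+(q+2Lh)\omega}{12n}.\end{gathered}\tag{12}$$
The linearized system is
$$\begin{aligned}\mu'&=3(h'-\alpha q+\alpha d-v\cdot\omega),\\ \xi''+5\alpha\xi'&=3\alpha v-3\alpha(h'-\alpha q+\alpha d-v\cdot\omega)\,\omega-6\beta^2\{D_{1/2}(f^0+f^d)\},\end{aligned}\tag{13}$$
$$\mathcal Tv=-6\beta^2D_{1/2}(f^0+f^d),\qquad \mathcal Td=-D_{3/2}\cdot v .\tag{14}$$

We shall need (13) in degree $\ell$ when $d=0$ and $v=D_{1/2}(e^{-nz}\chi)$, where $\chi(\tau)$ is a spherical harmonic. On the shell, $v\cdot\omega=-(\ell+1)\chi$ and $\operatorname{div}_Sv_T=-L\chi$. With $\theta=-\operatorname{div}_S\xi_T'$, we find
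$$\begin{aligned}q'+3\alpha q&=\theta+3(\ell+1)\chi,\\ \theta'+5\alpha\theta&=\beta^2\frac Ln\Big(q-\frac h2\Big)+3\alpha L\chi,\\ h''+8\alpha h'+\beta^2nh&=3\alpha^2q+\beta^2\frac{h-2q}{4n}-6\alpha(\ell+1)\chi .\end{aligned}\tag{15}$$
The first two lines describe fragmentation, and the third describes bending oscillations.

Put $B=(n|h|^2+\beta^{-2}|h'|^2)^{1/2}$. Since $\alpha>0$ and $\beta$ increases, the third line gives
$$B'\le C\beta(|q|+B)+Cn|\chi| .\tag{16}$$

#### 3.2.3 Upper bound on the growth

**The shell alone.** Consider (13) with $v=d=0$, in degree $\ell$, starting at any time $\tau_0$. Let
$$S=n|\xi|+(1+\sqrt n/\beta)|\xi'|+|\mu|,\qquad S_0=S(\tau_0),\qquad \Gamma=\sqrt n\int_{\tau_0}^\tau\beta .$$
We claim that
$$S(\tau)\le CS_0e^{\Gamma}.\tag{17}$$

Put $A=|q|+|\theta|/(\beta\sqrt n)$. At $\tau_0$ we have $A+\sqrt nB\le CS_0$. Equations (15) with $\chi=0$ give
$$A'\le\beta\sqrt n\,A+\tfrac12\beta B .$$
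Together with (16) and Gronwall's inequality, this yields $A+B\le CS_0e^\Gamma$.

Insert this bound in (16), multiply by $\sqrt n$, and use $\int_{\tau_0}^\tau\beta\sqrt n\,e^\Gamma\le e^\Gamma$. The result is $\sqrt nB\le CS_0e^\Gamma$, so that
$$|q|+n|h|\le CS_0e^\Gamma .$$

By (12) and (13), both $h''+8\alpha h'$ and $\xi_T''+5\alpha\xi_T'$ are now bounded by $C\beta^2S_0e^\Gamma$. By (1),
$$\int_{\tau_0}^\tau\beta^2e^\Gamma\le Ce^\Gamma\min\big(1,\beta(\tau)/\sqrt n\big).$$
Hence $(1+\sqrt n/\beta)|\xi'|\le CS_0e^\Gamma$. One more integration bounds $n|\xi|$, and the definition of $q$ then bounds $|\mu|$. This proves (17).

The choice (11) turns (17) into
$$e^{\sigma(\tau)\sqrt n}S(\tau)\le Ce^{-\eta\Gamma}e^{\sigma(\tau_0)\sqrt n}S_0,\qquad\text{with}\quad \int_{\tau_0}^T\eta\beta\sqrt n\,e^{-\eta\Gamma}d\tau\le1 .\tag{18}$$

**The dust alone.** The evolution $\mathcal Tv=0$ from $\tau_0$ to $\tau$ multiplies $e^{-pz}$ by $(R(\tau_0)/R(\tau))^{p+5/2}$. No boundary condition is needed, because the dust flows into the shell. This multiplier has modulus at most $e^{-\alpha_m\kappa(\tau-\tau_0)/2}$. Duhamel's formula therefore gives
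$$\sup_{[0,\tau]}\|v\|_1+\int_0^\tau\|v\|_2\le C\Big(\|v(0)\|_1+\int_0^\tau\|\mathcal Tv\|_1\Big),\tag{19}$$
and likewise for $d$. Thus accretion gains a full derivative. Physically, small-scale disturbances of the dust lie close to the shell and are soon absorbed.

**The coupled system.** Add sources $g=(g_\mu,g_\xi,g_v,g_d)$ to the four equations (13)–(14), and put
$$\langle g\rangle=\beta^{-1}\|g_\xi\|_{3/2}+\|g_\xi\|_1+\|g_\mu\|_1+\|g_v\|_1+\|g_d\|_1,\qquad \mathcal D=E(0)+\int_0^T\langle g\rangle .$$
We estimate the three parts of $|||U|||$, restricted to $[0,\tau]$, in order.

1. By (P3), $\|D_{1/2}(f^0+f^d)\|_1\le CE$. So (19) bounds the part involving $v$ by $C(\mathcal D+\int_0^\tau\beta^2E)$.
2. Again by (19), the part involving $d$ is at most $C(\mathcal D+\int_0^\tau\|v\|_2)$.
3. In (13), treat $v$, $d$ and $f^d$ as sources. By (P3), $\|\{D_{1/2}f^d\}\|_2\le C\|d\|_1$. Apply Duhamel's formula with (18), multiply by $n$, and sum over $\ell$. The shell part is at most
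$$C\Big(\mathcal D+\int_0^\tau\big(\|v\|_2+\|d\|_2+\beta^2\|d\|_1\big)\Big).$$

The total is at most $C(\mathcal D+\int_0^\tau\beta^2E)$. Gronwall's inequality and (1) give
$$|||U|||\le C\Big(E(0)+\int_0^T\langle g\rangle\,d\tau\Big).\tag{20}$$

The same steps construct the linear solution. Evaluate the right side of the equation for $v$ on the previous iterate, and then solve successively for $v$, $d$ and the shell. The $j$-th difference of iterates is bounded by a constant times $(C\int_0^T\beta^2)^j/j!$, so the iteration converges. Uniqueness follows from (20).

#### 3.2.4 Nonlinear solutions

Write (8)–(9) as (13)–(14) with sources $g(U)$. Take two states $U$ and $\bar U$ for which $\varepsilon=E(U)+E(\bar U)$ is small. Put $V=U-\bar U$ and $\mathcal G=\beta M+\|v\|_2+\|d\|_2$. We claim that
$$\langle g(U)-g(\bar U)\rangle\le C\big(\beta^2\varepsilon+\mathcal G(U)+\mathcal G(\bar U)\big)E(V)+C\varepsilon\,\mathcal G(V).\tag{21}$$

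By (P1), (P2) and (10), the terms of $g(U)$ are of two kinds at level 1.

- Some are analytic functions of $U$, bounded on a fixed ball of the norm $E$ and vanishing to second order at $0$. They may carry a factor $\beta^2$.
- The others occur in (8). They are products of $D_kv$ or $D_kd$ with an analytic coefficient that vanishes at $U=0$.

Both kinds satisfy (21) in the level 1 norm.

It remains to bound $\beta^{-1}\|g_\xi\|_{3/2}$. Write $g_\xi=g_1+\beta^2g_2$. The term $g_1$ comes from $\mu'w/(1+\mu)$ and is a power series in $\xi,\nabla_S\xi,\xi',\mu$ and the traces of $v,d$. The term $g_2$ is the nonlinear part of $-6\{\mathbf F^{-t}D_{1/2}f\}$. Both vanish to second order. Put
$$M_1=M+\|\xi'\|_{3/2}+\|v\|_2+\|d\|_2,\qquad M_2=M .$$

On the sphere, the modified level 1 norm of (P4) is exactly $\|\cdot\|_1+\vartheta\|\cdot\|_{3/2}$. In the modified norms, the arguments of $g_j$ have size at most $C(E+\vartheta M_j)$. For $j=2$ this uses the remark after (10). Choose
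$$\vartheta=\frac{\varepsilon}{\varepsilon+M_j(U)+M_j(\bar U)} .$$
Both sets of arguments then have size at most $C\varepsilon$. Analyticity, which is uniform in $\vartheta$, gives
$$\vartheta\|g_j(U)-g_j(\bar U)\|_{3/2}\le C\varepsilon\big(E(V)+\vartheta M_j(V)\big).$$
Dividing by $\vartheta$, we obtain
$$\|g_j(U)-g_j(\bar U)\|_{3/2}\le C\big(\varepsilon+M_j(U)+M_j(\bar U)\big)E(V)+C\varepsilon M_j(V).$$
Since $\beta^{-1}M_1\le C(E+\mathcal G)$ and $\beta M_2\le\mathcal G$, this proves (21).

Integration in time gives
$$\int_0^T\langle g(U)-g(\bar U)\rangle\le C\eta^{-1}\big(|||U|||+|||\bar U|||\big)\,|||U-\bar U||| .$$
Consider the map that sends $U$ to the linear solution with the given data and sources $g(U)$. By (20), it is a contraction of a ball $|||U|||\le c_1\eta$ whenever $E(0)\le c_0\eta$, for suitable $c_0,c_1>0$. Its fixed point solves (7)–(9) on $[0,T)$. If $U_{\rm lin}$ is the solution of (13)–(14) with the same data, then
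$$|||U|||\le CE(0),\qquad |||U-U_{\rm lin}|||\le C\eta^{-1}E(0)^2 .\tag{22}$$

We now check that the fixed point is a physical solution of (3)–(4).

- All the operations preserve real fields.
- Since $\sigma(\tau)\ge\eta\sigma_*>0$, all derivatives in $(z,\omega)$ are bounded. The equations then give smoothness in $\tau<T$.
- The map $\Phi$ is a small Lipschitz perturbation of the identity, and hence a bijection of $\mathbb R^3$. The shell is a smooth star-shaped surface.
- Inside, $r^{-1/2}f$ is harmonic in $x\ne0$ and is $O(|x|^{-1/2})$. Its singularity at the origin is therefore removable.
- For small $c_0$, the bounds (6) imply $\varrho>0$, $m>0$ and $m'>0$.

Finally, each derivative of $U'$ in $(z,\omega)$ is $O(\beta^2)$, which is integrable. So $U$ converges with all these derivatives as $\tau\to T$.

#### 3.2.5 Lower bound on the growth

Let $Y$ be a real spherical harmonic of large degree $\ell$, with $|Y|=1$.

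**Linear problem.** Take $\mu(0)=Y$ and all other data zero. The field $D_{1/2}(e^{-nz}Y)$ is annihilated by $D_{3/2}\cdot$. Hence the solution of (13)–(14) has $d=0$ and $v=D_{1/2}(e^{-nz}\chi)$, where
$$\chi'+(n+\tfrac52)\alpha\chi=\beta^2(q+\ell h)/n .\tag{23}$$
The functions $q,\theta,h,\chi$ are multiples of $Y$, and we identify them with their coefficients. Initially $q=1$ and $\theta=h=h'=\chi=0$. A hat will denote the supremum of the modulus over $[0,\tau]$.

From (23),
$$|\chi|'+\alpha_mn|\chi|\le Cn^{-1/2}\beta^2(|q|+B).$$
Integrating and inserting the result in (16), we get $B\le C\int_0^\tau\beta^2(|q|+B)$. Hence $B\le C\hat q$. Because $\beta$ increases, it follows that
$$|h|\le Cn^{-1/2}\hat q,\qquad n|\chi|\le Cn^{-1/2}\beta^2\hat q .\tag{24}$$

Define
$$Q=R^3q-3(\ell+1)\int_0^\tau R^3\chi .$$
By (24), $|Q-R^3q|\le Cn^{-1/2}\hat q$. In particular $\hat q\le2\hat Q$ for large $n$. The first line of (15) gives $Q'=R^3\theta$. The second line and (24) then give
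$$(R^2Q')'\ge\beta^2nR^2\big(Q-Cn^{-1/2}\hat Q\big),\qquad Q(0)=1,\quad Q'(0)=0 .$$
For large $n$, the right side is positive as long as $Q>\hat Q/2$. On such an initial interval $Q$ increases, so $Q=\hat Q$. By continuity this holds on all of $[0,T)$. Therefore
$$Q'\ge0,\qquad (R^2Q')'\ge\gamma^2R^2Q,\qquad \gamma=\beta\,(n-C\sqrt n)^{1/2}.$$

The function $Z=Q+Q'/\gamma$ consequently satisfies
$$Z'\ge(\gamma-2\alpha-\beta'/\beta)Z .$$
Let $\tau_n=T-1/n$. By (1), $\beta(\tau_n)\le Cn^{1/4}$ and $\int_0^{\tau_n}\gamma\ge\sigma_*\sqrt n-C$. Hence
$$Z(\tau_n)\ge cn^{-1/4}e^{\sigma_*\sqrt n}.$$
Since $R^2Q'$ increases and $\gamma\ge c\sqrt n$,
$$Q(T)\ge Q(\tau_n)+\frac cnQ'(\tau_n)\ge cn^{-1/2}Z(\tau_n).$$
We conclude that
$$q(T)\ge c\,n^{-3/4}e^{\sigma_*\sqrt n}.\tag{25}$$
The exponential rate in (17) is thus attained by the coupled system.

**Nonlinear problem.** Take the data
$$\xi=\xi'=v=d=0,\qquad \mu=n^{-6}e^{-\sigma_*\sqrt n}\,Y .\tag{26}$$
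They describe a round shell in an exact Hubble flow, with a small ripple in its mass.

Choose $\eta=n^{-1/2}$. Then $E(0)=e^{2\sigma_*}n^{-5}\le c_0\eta$ for large $n$, so the nonlinear solution exists up to $T$. By (22), its size is $O(n^{-5})$, and it differs from the linear solution by $O(n^{-19/2})$.

We measure the result by a quantity that does not depend on how the shell is parametrized. In each direction, let $\mathcal F$ be the shell mass per unit solid angle, divided by one third of the cube of the shell radius. The spherical void has $\mathcal F=1$. In general,
$$\int_{S^2}\mathcal FY=\int_{S^2}Y\Big(\frac{\omega+\xi}{|\omega+\xi|}\Big)\frac{1+\mu}{|\omega+\xi|^3}\,d\omega=\int_{S^2}qY+O(n^{5/2}E^2),$$
where $|\omega+\xi|$ is the Euclidean length. The last step uses Taylor's formula, $\int Y=0$, $\|Y\|_{C^2}\le Cn^{5/2}$ and an integration by parts. With (25), we obtain for large $n$
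$$\int_{S^2}\mathcal F(T)\,Y\ge cn^{-27/4}-Cn^{-19/2}-Cn^{-15/2}\ge\tfrac c2\,n^{-27/4}.\tag{27}$$

#### 3.2.6 Synthesis

Sections 3.2.4 and 3.2.5 prove the following result.

**Theorem.** *Fix a spherical void as in Section 2, and let $\sigma_*$ be given by (2). There are constants $c_0,c_1,c,C>0$ with the following properties.*

*(a) **Existence and stability.** Let $0<\eta\le1$. Take any real data $(\xi,\xi',\mu,v,d)$, without symmetry, whose size at radius $(1+2\eta)\sigma_*$ satisfies $E(0)\le c_0\eta$. Then (3)–(4) have a solution on the whole range $a_i\le a<a_f$, with a smooth accreting shell and smooth outer dust. It satisfies $|||U|||\le CE(0)$, and it is the only solution with $|||U|||\le c_1\eta$. The shape and mass distribution of the shell converge in $C^\infty(S^2)$ as $a\to a_f$.*

*(b) **Instability.** The data (26) have size $n^{-5}$ at radius $\sigma_*$. For large $\ell$ they generate smooth solutions on the same range, whose final states satisfy*
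$$\|\mathcal F(T)-1\|_{H^7(S^2)}\ge cn^{1/4}\longrightarrow\infty .$$

Any $\sigma>\sigma_*$ is at least $(1+2\eta)\sigma_*$ for some $\eta\in(0,1]$. Data that are small at such a radius therefore give solutions that stay small in $C^\infty$ for the whole evolution. By (b), this fails at every radius $\sigma\le\sigma_*$. In this sense, **the void is nonlinearly stable if and only if $\sigma>\sigma_*$**.

Part (a) includes every real-analytic perturbation of the shell with small enough amplitude. The shell need not compensate the missing mass, and the outer dust may have vorticity. The data in (b) also tend to zero in $C^\infty$ and in every Gevrey class of index greater than 2, so stability fails in all these classes.

When $a_f=\infty$, the velocity $X'$ stays bounded. Hence $X(T)-X(\tau)=O(a^{-2})$, and the physical velocity of the shell is $H\vec r+O(a^{-1})$. The return to the Hubble flow found in [1] therefore holds without symmetry.

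#### 3.2.7 Dependence on cosmological parameters

In terms of the running density parameter $\Omega(a)=\Omega_\circ a/P(a)$, formula (2) becomes
$$\sigma_*=\frac12\int_{a_i}^{a_f}\sqrt{\Omega(a)}\,\frac{da}a=\sqrt{\frac{2\pi G\rho_\circ}3}\int_{a_i}^{a_f}\frac{da}{a^{5/2}H},\qquad H^2=\frac\Lambda3-\frac{K_\circ}{a^2}+\frac{8\pi G\rho_\circ}{3a^3}.$$

1. **Flat models.** Here $d\Omega/d\log a=-3\Omega(1-\Omega)$. For $\Lambda>0$ and $a_f=\infty$,
$$\sigma_*=\tfrac13\operatorname{artanh}\sqrt{\Omega(a_i)} .$$
With $\Omega_\circ=0.3$, this is about $3.0$ for $a_i=0.003$ and about $0.2$ for $a_i=1$.

2. **Effect of $\Lambda$.** At fixed $\rho_\circ$, $K_\circ$ and range of $a$, the threshold decreases strictly with $\Lambda$. In the Einstein–de Sitter model it equals $\frac12\log(a_f/a_i)$, so no radius gives stability for all time.

3. **Effect of curvature.** At fixed $\rho_\circ$, $\Lambda$ and range of $a$, the threshold increases strictly with $K_\circ$. If the range contains the loitering epoch, it diverges as $K_\circ^3\uparrow(4\pi G\rho_\circ)^2\Lambda$, because $H^2$ acquires a double zero. Spatial closure, which is favourable according to the test-particle criterion of [1], thus makes the shell itself less stable.

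### 3.3 Discussion

The relativistic thin-shell voids of Maeda and Sato [3] and of Maeda, Sakai and Triay [4] are spherical. Non-radial instabilities of expanding shells have been studied at linear order by Vishniac [5], White and Ostriker [6], Hwang, Vishniac and Shapiro [7], and Elmegreen [8]. The cosmological shells of [6] are the closest precedent for our linear equations. Wünsch and Palouš [9] added quadratic terms.

The rate $(2\pi G\Sigma k)^{1/2}$ for a cold sheet of surface density $\Sigma$ at wavenumber $k$ is classical. So is the use of a time-integrated growth rate as a "fragmentation integral". The exponent $\sigma_*\sqrt\ell$ is that integral for the present model. What is new here is the construction of global solutions of the untruncated equations without symmetry, and the proof that this integral gives their exact nonlinear stability threshold.

Among recent works, Pitre, Schneider and Poisson [10] study the linear instability of static shells. Gurzadyan, Fimin and Chechetkin [11] argue from a linearized Vlasov description that $\Lambda$ stabilizes voids. Chen, El-Katri and Huang [13] construct three-dimensional mass-carrying surfaces for pressureless flow, locally in time, for analytic data and without gravity.

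Norms that sum the moduli of Fourier coefficients with time-dependent exponential weights come from the theory of vortex sheets [14, 15]. We have adapted them to the sphere and to the surrounding dust.

The result has the following limits.

- It concerns small perturbations of a single sticky shell of zero thickness. Finite thickness would modify the highest multipoles.
- Perturbations of the outer dust must belong to the class of Section 3.2.1, in which high multipoles decay rapidly with distance. This class contains the exact Hubble flow and the disturbances that the void then generates. It does not contain the tidal field of a second void.
- Uniqueness is proved only in the stated class, and instability is measured in a norm with derivatives.
- Models with $\Lambda=0$ are covered only up to a finite $a_f$.

## 4. Conclusion

The thin-shell void has been studied as a three-dimensional free boundary problem for the Euler–Poisson equations, with two results.

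- **Non-spherical voids.** In an ever-expanding model with $\Lambda>0$, the void of Triay and Fliche belongs to an infinite-dimensional family of future-global solutions without symmetry. Each of them freezes in the comoving frame.
- **Stability criterion.** The void is nonlinearly stable exactly when the Gevrey radius of the perturbations exceeds $\int(2\pi G\rho/3)^{1/2}dt$. This threshold depends only on the cosmological background, and not on the size or initial speed of the void.

## Appendix: Properties of the norms

We prove (P1)–(P3) with $e^{\sigma\sqrt\kappa}$ replaced by any continuous nondecreasing weight $W\ge1$ satisfying
$$W(\kappa_1+\kappa_2)\le W(\kappa_1)W(\kappa_2).$$
The weights $(1+\vartheta\sqrt\kappa)e^{\sigma\sqrt\kappa}$ are of this type, so (P4) follows.

Each space of functions of $(z,\omega)$ is the quotient of a weighted space of measures by a closed subspace, and is therefore complete. Bounded sets of measures are weak-* compact, so the norm is lower semicontinuous under pointwise convergence of the components $f_\ell(z)$ and convergence of $\sigma$. This justifies the measurability of norms in time and the use of Minkowski's inequality in Duhamel integrals.

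**Angular estimates.** Only tensors of bounded rank occur. Contraction, multiplication by $\omega$, and $\nabla_S$ commute with rotations, so they preserve the degree.

The Cartesian components of a field $Y$ of degree $\ell$ and rank $j$ are sums of scalar harmonics whose degrees lie within $j$ of $\ell$. The addition theorem and the eigenvalues of $\Delta_S$ give
$$\|Y\|_{L^\infty}\le C\sqrt n\,|Y|,\qquad |\nabla_SY|\le Cn|Y| .$$
By the Clebsch–Gordan rule, a product of fields of degrees $\ell_1\le\ell_2$ has components only in the $2\ell_1+1$ degrees from $\ell_2-\ell_1$ to $\ell_2+\ell_1$. Hence
$$\sum_\ell|(Y_1Y_2)_\ell|\le\sqrt{2n_1}\,\|Y_1\|_{L^\infty}|Y_2|\le Cn_1|Y_1||Y_2| .\tag{28}$$

**Proof of (P1).** Use the angular estimates together with $n\le\kappa$, $|p|\le2\kappa$ and $|e^{-pz}|\le1$. The extension $\tilde\xi$ involves only $p=n$, where $\kappa=n$.

**Proof of (P2).** Multiplication of fields corresponds to convolution of measures. Terms with indices $(p_1,\ell_1)$ and $(p_2,\ell_2)$ produce terms with $p=p_1+p_2$ and $n\le n_1+n_2$. Thus $p\in\Sigma_\ell$ and $\kappa\le\kappa_1+\kappa_2$. For $s=1,2$,
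$$\min(n_1,n_2)\,\kappa^sW(\kappa)\le C\,\kappa_1^sW(\kappa_1)\,\kappa_2^sW(\kappa_2).$$
Combine this with (28), integrate, sum over degrees, and take the infima. The argument on the sphere is the same.

Multiplication by $\omega$ preserves $p$ and $\ell$. The function $e^{-5z/2}$ is itself an element of the space, with norm at most $CW(5/4)$, which is uniformly bounded for the weights we use.

**Proof of (P3).** In degree $\ell$, on either side of the shell,
$$D_{3/2}\cdot D_{1/2}=\partial_z^2-n^2 .$$
The only resonance is at $p=n$. In a representation of $j_2$, replace each exponential with $|p-n|<n/4$ by its Cauchy integral
$$e^{-pz}=\frac1{2\pi i}\oint_{|\zeta-n|=n/2}\frac{e^{-\zeta z}}{\zeta-p}\,d\zeta .$$
The circle lies in $\Sigma_\ell$, and $\kappa=n$ on it and inside it. The weighted total variation therefore increases by a factor of at most 2.

We may now assume that $|p-n|\ge n/4$. Then $|p-n|\ge\kappa/4$ and $|p+n|\ge\kappa$. Dividing the measure by $p^2-n^2$ gives a particular solution with norm at most $C\|j_2\|_s$ at level $s+2$.

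Add $c_\pm e^{-nz}$ on the two sides. The condition on $[f]$ fixes $c_+-c_-$. Since
$$[\omega\cdot D_{1/2}f]=\big(\partial_zf_{\rm out}+\partial_zf_{\rm in}\big)\big|_{z=0}-\tfrac12[f],$$
the second condition fixes $n(c_++c_-)$. The trace estimate gives the stated bound.

Any bounded homogeneous solution has the form $c_\pm e^{-nz}$ in each degree, and zero jumps force $c_\pm=0$. This proves uniqueness.
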